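\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Convex nonlinearities in a half-space]{The sharp Liouville exponent for convex nonlinearities of subcritical growth in the three-dimensional half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive classical solutions of $-\Delta u=f(u)$ in a half-space of $\R^3$, with zero boundary values and with no assumption of boundedness or monotonicity. The nonlinearity is convex and lies between two positive multiples of $s^p$, where $1<p<5$. We show that the Liouville property holds for all such $f$ if and only if $p\le3$. The threshold in this class is thus the Serrin exponent and not the Sobolev exponent. For $p$ close to $5$, positive solutions exist for the explicit nonlinearity $f(s)=s^p(1+\eps\cos(\omega\log s))$.

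The solutions concentrate on an infinite equilibrium configuration of point charges, arranged in almost horizontal chains. The main tool is a solvability result for chains whose total charge is finite and whose tension is arbitrarily large.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
We consider the problem
\begin{equation}\label{P}
-\Delta u=f(u)\ \text{ in }\R^n_+,\qquad u=0\ \text{ on }\partial\R^n_+,
\end{equation}
where $\R^n_+=\{x\in\R^n:x_n>0\}$ and $n\ge2$. Solutions are understood in the class $C^2(\R^n_+)\cap C(\overline{\R^n_+})$, and nothing is required at infinity. The basic nonexistence result is due to Gidas and Spruck \cite{GS}.

\medskip
\noindent{\bf Theorem A.} {\it If $f(s)=s^p$ with $p>1$ and $(n-2)p\le n+2$, then \eqref{P} has no positive solution.}
\medskip

Its proof rests on the Kelvin transform. It extends, under mild additional hypotheses, to nonlinearities for which $s^{-(n+2)/(n-2)}f(s)$ is nonincreasing (see \cite{DG}).

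A second approach, going back to Dancer \cite{Da}, is based on monotonicity in the normal direction. For locally Lipschitz $f$ with $f(0)\ge0$, positive solutions are increasing in $x_n$ if they are bounded \cite{Da,BCN}, or bounded on each strip $\{0<x_n<R\}$ \cite{Fa}. When $n=2$ no bound is needed \cite{FS}. This approach led to the following result, proved by Chen, Lin and Zou \cite{CLZ} for bounded solutions and by Dupaigne, Sirakov and Souplet \cite{DSS} in general.

\medskip
\noindent{\bf Theorem B.} {\it Assume that
\begin{equation}\label{convex}
f\in C^1([0,\infty))\cap C^2((0,\infty))\text{ is convex},\quad f(0)=0,\quad f>0\text{ on }(0,\infty).
\end{equation}
Then \eqref{P} has no positive solution which is nondecreasing in $x_n$. In particular, it has no positive solution which is bounded on each strip.}
\medskip

Recent results for the Lane-Emden system likewise assume monotonicity \cite{LS} or stability outside a compact set \cite{CHZ}. For $n=2$, Theorem B and \cite{FS} exclude all positive solutions, and it is natural to ask whether convexity suffices in higher dimensions as well. In view of Theorem A, one could expect this at least when $f$ has subcritical growth.

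We answer this question for $n=3$. The answer is negative, and we determine exactly the subcritical growth rates for which convexity does imply the Liouville property.

\subsection{Related methods}
The reduction of a concentration problem to a balance condition for point charges is classical (see, e.g., \cite{BLR}). Configurations of infinitely many bubbles or spikes appear in \cite{Sc,Ma}, and networks formed by long chains of spikes in \cite{AMPW}. In \cite{Ma,AMPW} the interaction decays exponentially, so that nearest neighbors dominate.

Here the interaction is Newtonian, and all scales contribute to the tension of a chain. A chain with charge density $\vs$ and spacing $d$ has a tension of order $\vs^2\log(1/d)$. This logarithm allows us to make a chain almost rigid while prescribing its density. It is also the source of the main technical difficulty.

Our bubbles are produced by a Poincar\'e-Melnikov argument, an idea used for the critical equation in \cite{AGP}. The nonexistence part uses the doubling method of \cite{PQS}, with the nonlinearity rescaled along with the solution as in \cite{So}.

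\subsection{Outline}
The results are stated in Section \ref{sec2}. In Section \ref{sec3} we prove the nonexistence part. Section \ref{sec4} deals with chains of point charges. These are used in Section \ref{sec5} to construct solutions of \eqref{P}, provided the equation has sufficiently many ground states. Convex nonlinearities with that property are obtained in Section \ref{sec6}.

\section{Main results}\label{sec2}

\subsection{The sharp exponent}
For $p>1$, let $\mathcal C_p$ be the class of functions $f$ satisfying \eqref{convex} and
$$c_1s^p\le f(s)\le c_2s^p,\qquad s\ge0,$$
for some constants $c_1,c_2>0$.

\begin{theorem}\label{thm1}
Let $n=3$ and $1<p<5$.

(i) If $p\le3$, then \eqref{P} has no positive solution, for any $f\in\mathcal C_p$.

(ii) If $p>3$, then there exists $f\in\mathcal C_p\cap C^\infty((0,\infty))$ for which \eqref{P} has a positive solution $u\in C^2(\overline{\R^3_+})\cap L^p(\R^3_+)$.
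\end{theorem}

Adding dummy variables, we obtain the following consequence.

\begin{corollary}
Let $n\ge2$. Assumption \eqref{convex} excludes all positive solutions of \eqref{P} if and only if $n=2$.
\end{corollary}

\subsection{A conditional existence theorem}
By a {\it ground state} of $f$ we mean a positive radial solution $U\in C^2(\R^3)$ of $-\Delta U=f(U)$ such that
$$m:=\lim_{|x|\to\infty}|x|U(x)\in(0,\infty).$$
We call $m$ the {\it charge} of $U$, and we note that $4\pi m=\int f(U)$. We say that $U$ is {\it nondegenerate} if $-\Delta\phi=f'(U)\phi$ has no nontrivial radial solution in $\R^3$ tending to $0$ at infinity. A set $\mathcal M\subset(0,\infty)$ is called {\it $\eta$-dense} if it meets $[t,(1+\eta)t]$ for every $t>0$.

Theorem \ref{thm1}(ii) follows at once from the next two results.

\begin{theorem}\label{thm2}
There is an absolute constant $\eta_1>0$ with the following property. Let $3<p<5$, and let $f\in C^2([0,\infty))$ be positive on $(0,\infty)$ and satisfy
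\begin{equation}\label{per}
f(\kappa s)=\kappa^pf(s),\qquad s\ge0,
\end{equation}
for some $\kappa>1$. Assume that the charges of the nondegenerate ground states of $f$ form an $\eta_1$-dense set. Then \eqref{P} with $n=3$ has positive solutions $u\in C^2(\overline{\R^3_+})$ of arbitrarily small $L^p$ norm.
\end{theorem}

\begin{proposition}\label{propGS}
Let $\eta>0$ and $3<p<5$. There exists $f\in\mathcal C_p\cap C^2([0,\infty))\cap C^\infty((0,\infty))$, satisfying \eqref{per} for some $\kappa>1$, whose nondegenerate ground states have an $\eta$-dense set of charges.

If $\omega\ge\omega_0(\eta)$, $0<\eps<\eps_0(\omega)$ and $p_0(\omega,\eps)<p<5$, one can take
\begin{equation}\label{explicit}
f(s)=s^p\bigl(1+\eps\cos(\omega\log s)\bigr).
\end{equation}
\end{proposition}

\begin{remark}
(i) By Theorem B, the solutions in Theorem \ref{thm1}(ii) are not monotone in $x_3$ and are unbounded on some strip.

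(ii) For \eqref{explicit}, the ratio $sf'(s)/f(s)$ can be made uniformly as close to $5$ as we wish, while $f(s)\le2s^p$ with $p<5$. Hence the monotonicity of $s^{-5}f(s)$ in the extensions of Theorem A cannot be replaced by that of $s^{-5-\delta}f(s)$, for any $\delta>0$, even for convex $f$ of subcritical growth.

(iii) We do not treat $p\ge5$, and our results say nothing about pure supercritical powers. The restriction $p<5$ is used in \eqref{sigma} to make the deformation of the bubbles negligible.
\end{remark}

\section{Proof of Theorem \ref{thm1}(i)}\label{sec3}

Let $u$ be a positive solution. We claim that there are a locally Lipschitz function $g$, with $c_1s^p\le g(s)\le c_2s^p$, and a bounded positive solution $v$ of $-\Delta v=g(v)$, either in $\R^3$ or in $\R^3_+$ with zero boundary values.

This is clear if $u$ is bounded. Otherwise, the doubling lemma \cite[Lemma 5.1]{PQS} gives points $x_k$ such that $M_k=u(x_k)\to\infty$ and $u\le CM_k$ in $\R^3_+\cap B(x_k,kM_k^{(1-p)/2})$. The functions $v_k(y)=M_k^{-1}u(x_k+M_k^{(1-p)/2}y)$ solve $-\Delta v_k=g_k(v_k)$, where $g_k(s)=M_k^{-p}f(M_ks)$. The $g_k$ are convex and lie between $c_1s^p$ and $c_2s^p$, so they are locally uniformly Lipschitz. Since $v_k(0)=1$, the claim follows from elliptic estimates and the strong maximum principle.

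In the half-space case, $v$ is increasing in $x_3$ by \cite{BCN}, and $v(\cdot+te_3)$ converges as $t\to\infty$ to a positive solution in $\R^3$. In both cases we obtain a positive solution of $-\Delta v\ge c_1v^p$ in $\R^3$. This is impossible for $1<p\le3$ (see \cite[Theorem 8.4]{QS}). \qed

\section{Chains of point charges}\label{sec4}

Set $\Phi(x)=x/|x|^3$ for $x\in\R^3\setminus\{0\}$. In this section we show that a sufficiently fine chain of attracting charges can balance prescribed external forces while remaining almost straight. Spaces of sequences carry the product topology, unless a norm is indicated.

\begin{proposition}\label{propchain}
There is an absolute constant $\eta_0\in(0,1)$ with the following property. Let $\mathcal M$ be $\eta_0$-dense and let $\bt\perp e_3$ be a unit vector. Let $\vs:\R\to(0,1]$ be integrable, with $\log\vs$ Lipschitz, and let $\ell\in(0,1]$ satisfy $\ell\|(\log\vs)'\|_\infty\le\eta_0$. Let $A\ge1$ and $\eps\in(0,1)$.

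Then there is a partition of $\R$ into consecutive intervals $I_k$, $k\in\Z$, of length at most $\eps$, with midpoints $s_k$ and with $m_k:=\int_{I_k}\vs\in\mathcal M$, and there is a continuous map $(g_k)\mapsto(x_k)\in(\R^3)^\Z$, defined for all sequences $g_k\in\R^3$ with $|g_k|\le Am_k$, such that
\begin{equation}\label{ch1}
\sum_{l:\ 0<|s_l-s_k|\le\ell}m_km_l\Phi(x_l-x_k)+g_k=0,
\end{equation}
\begin{equation}\label{ch2}
\Bigl|\frac{x_{k+1}-x_k}{s_{k+1}-s_k}-\bt\Bigr|\le\frac12,\qquad |x_k-s_k\bt|\le\eps(1+|s_k|)
\end{equation}
for all $k$. If moreover $e_3\cdot\sum_kg_k\le-1/A$, then
\begin{equation}\label{ch3}
e_3\cdot x_k\ge-\eps,\qquad k\in\Z.
\end{equation}
\end{proposition}

\subsection{Notation and preliminaries}
Let $\eta>0$ be small. In this section, $C$ and the constants in $O(\cdot)$ are absolute. Consider $\vs:\R\to(0,1]$, $\ell\in(0,1]$ and $T$ such that
\begin{equation}\label{data}
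\ell\|(\log\vs)'\|_\infty\le\eta,\qquad T\ge1/\eta.
\end{equation}
The number $T$ will be the tension. With $\gamma$ denoting Euler's constant, put
$$\Lambda(s)=T\vs(s)^{-2}-\gamma,\qquad d(s)=\ell e^{-\Lambda(s)}.$$
We have $\Lambda(s')=(1+O(\eta))\Lambda(s)$ if $|s'-s|\le2\ell$, and $d(s')=(1+O(\eta))d(s)$ if $|s'-s|\le2\ell/\Lambda(s)$. Distinguishing the cases $r\le2\ell/\Lambda(s)$ and $r>2\ell/\Lambda(s)$, we deduce that
\begin{equation}\label{dvar}
d(s')\le C\sqrt{r\,d(s)}\quad\text{if }|s'-s|\le r\text{ and }d(s)\le r\le2\ell.
\end{equation}
We consider any partition $(I_k)$, with midpoints $s_k$, such that
\begin{equation}\label{mesh}
\bigl||I_k|/d(s_k)-1\bigr|\le2\eta.
\end{equation}
We set $m_k=\int_{I_k}\vs$, $\vs_k=\vs(s_k)$ and
$$c_{il}=\frac{m_im_l}{(s_l-s_i)^2},\qquad \mathcal P_k=\{(i,l):\ i\le k<l,\ s_l-s_i\le\ell\}.$$
By \eqref{dvar} and \eqref{mesh}, for $r>0$ and $N\ge1$,
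\begin{equation}\label{shell}
\sum_{(i,l)\in\mathcal P_k,\ r\le s_l-s_i\le2r}c_{il}\le C\vs_k^2,\qquad
\sum_{l:\ Nd(s_k)\le|s_l-s_k|\le\ell}c_{kl}\le\frac{C\vs_k^2}N.
\end{equation}

A sequence $z=(z_k)$ is identified with the function equal to $z_k$ on $[s_k,s_{k+1})$. Its mean over an interval $J$ is denoted by $\av z_J$, and $\av z_{il}=\av z_{[s_i,s_l]}$. We define
$$(Kz)_k=\vs_k^{-2}\sum_{(i,l)\in\mathcal P_k}c_{il}\av z_{il},\qquad M_rz(s)=\frac1r\int_{s-r}^s\av z_{[a,a+r]}\,da.$$
The operator $M_r$ is the convolution with $r^{-2}(r-|s|)_+$.

\begin{lemma}\label{lemsum}
For bounded $z$ and $s\in[s_k,s_{k+1})$, we have
\begin{equation}\label{Kint}
(Kz)_k=\int_{d(s)}^\ell M_rz(s)\frac{dr}r+O(\|z\|_\infty).
\end{equation}
Moreover, as $\eta\to0$, uniformly in $k$ and in all the data,
\begin{equation}\label{tension}
\sum_{(i,l)\in\mathcal P_k}c_{il}=T+o(1)\vs_k^2.
\end{equation}
\end{lemma}

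\begin{proof}
Write $d=d(s)$. Let $N\le\ell/d$ be larger than a suitable absolute constant. We compare the sum over the pairs with $s_l-s_i>Nd$ with
$$\iint_{a<s<b,\ Nd<b-a<\ell}\frac{\av z_{[a,b]}}{(b-a)^2}\,da\,db=\int_{Nd}^\ell M_rz(s)\frac{dr}r,$$
by assigning to $(i,l)$ the rectangle $I_i\times I_l$.

Consider a dyadic range in which $b-a$ is of order $r$. By \eqref{dvar}, the sides of the rectangles are at most $C\sqrt{rd}$. Hence the integrand oscillates by at most $Cr^{-2}\sqrt{d/r}\,\|z\|_\infty$ on each rectangle, and the two domains differ by a set of area at most $Cr\sqrt{rd}$. Also $\vs(a)\vs(b)=\vs_k^2(1+O(\eta r/\ell))$. Summing over the dyadic ranges, we get
$$\vs_k^{-2}\sum_{(i,l)\in\mathcal P_k,\ s_l-s_i>Nd}c_{il}\av z_{il}=\int_{Nd}^\ell M_rz(s)\frac{dr}r+O(N^{-1/2}+\eta)\|z\|_\infty.$$
Together with \eqref{shell}, this gives \eqref{Kint}.

Now take $s=s_k$, $z=1$ and $N=j+\frac12$ with $j$ an integer. There are $h$ pairs $i\le k<l$ with $l-i=h$. Therefore, as $\eta\to0$, the remaining pairs contribute $\sum_{h\le j}1/h+o(1)$. Letting then $j\to\infty$, we obtain $(K1)_k=\Lambda(s_k)+\gamma+o(1)$, which is \eqref{tension}.
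\end{proof}

\subsection{The linearized problem}
For an interval $J$ with $|J|\le\ell$, set $w(J)=\log(2+|J|/d(\inf J))$. Replacing $\inf J$ by another point of $J$ changes $w(J)$ by a bounded factor. Indeed, $d$ is almost constant on $J$ if $|J|\le\ell/\Lambda$, and otherwise both quantities are comparable to $\Lambda$. Define
$$\|z\|_*=\sup_{|J|\le\ell}w(J)^{2/3}|\av z_J|.$$
Clearly $\|z\|_\infty\le C\|z\|_*$.

\begin{lemma}\label{lemlin}
If $\eta$ is small enough, then for each bounded $h$ the equation $Kz=h$ has a unique bounded solution, and $\|z\|_*\le C\|h\|_\infty$.
\end{lemma}

\begin{proof}
We first estimate bounded solutions of $(K+\theta)z=h$, uniformly in $\theta\ge0$.

\smallskip
{\bf Step 1.} {\it Decay of averages.} Assume $\|z\|_\infty+\|h\|_\infty\le2$. Fix $\bar s\in\R$ and write $d=d(\bar s)$, $\Lambda=\Lambda(\bar s)$. We claim that
\begin{equation}\label{avg}
|\av z_J|\le\frac C{\theta+w(J)}+\frac{C\log\Lambda}\Lambda\qquad\text{if }\bar s\in J,\ d/2\le|J|\le\ell.
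\end{equation}
Let first $R:=|J|=de^t$ with $t\le t_1:=\Lambda-\log\Lambda$, and set
$$Y(t)=\int_{de^t}^\ell M_rz(\bar s)\frac{dr}r.$$
We average \eqref{Kint} over $J$. For $r\le R$ we have $\av{M_rz}_J=\av z_J+O(r/R)$. For $r\ge R$ we have $\av{M_rz}_J=M_rz(\bar s)+O(R/r)$. Hence
\begin{equation}\label{ode}
(2+\theta+t)\av z_J+Y(t)=O(1).
\end{equation}
The mean of $\av z_J$ over all intervals $J\ni\bar s$ of length $R$ is $M_Rz(\bar s)=-Y'(t)$. Consequently,
$$\Bigl(\frac{Y}{2+\theta+t}\Bigr)'=O\bigl((2+\theta+t)^{-2}\bigr).$$
We integrate from $t$ to $t_1$, use $|Y(t_1)|\le2\log\Lambda$, and insert the result in \eqref{ode}. This proves \eqref{avg} for $|J|\le\ell/\Lambda$. A longer interval can be divided into pieces of length between $\ell/(4\Lambda)$ and $\ell/(2\Lambda)$, so \eqref{avg} holds in general.

Since $w(J)\le C\Lambda$, it follows that $\|z\|_*\le C(\|z\|_\infty+\|h\|_\infty)$.

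\smallskip
{\bf Step 2.} {\it Uniform bound.} We claim that $\|z\|_\infty\le C\|h\|_\infty$ if $\eta$ is small. Otherwise there is a sequence of data with $\eta\to0$, $\|z\|_\infty=1$ and $\|h\|_\infty\to0$. After shifting indices we may assume $|z_0|\ge1/2$. By \eqref{avg} with $J=[s_0,s_1]$, the numbers $\theta$ are bounded. We pass to a subsequence along which $\theta$ and each $z_k$ converge. We have
$$\vs_k^2(Kz)_k-\vs_{k-1}^2(Kz)_{k-1}=\sum_{l:\ 0<s_l-s_k\le\ell}c_{kl}\av z_{kl}-\sum_{i:\ 0<s_k-s_i\le\ell}c_{ik}\av z_{ik}.$$
We divide by $\vs_k^2$ and pass to the limit, which is justified by \eqref{shell}. Keeping the notation $z,\theta$ for the limits and writing $z_k=y_{k+1}-y_k$, we find
$$\sum_{j\ge1}(j^{-3}+\theta\delta_{j1})(y_{k+j}+y_{k-j}-2y_k)=0,\qquad k\in\Z.$$
Subtracting consecutive equations, we see that $z$ satisfies the same equation. Thus $z$ is a bounded harmonic function of an irreducible random walk on $\Z$, and it is constant by the Choquet-Deny theorem \cite{CD}. By \eqref{avg}, its averages over long intervals tend to $0$. Hence $z=0$, a contradiction.

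\smallskip
{\bf Step 3.} {\it Existence.} Keep $\vs$ and the partition on $\bigcup_{|k|\le j}I_k$. Extend $\vs$ continuously by constants, and continue the partition by intervals of length $d$. Then \eqref{data} and \eqref{mesh} still hold, and the new operator $K_j$ is bounded on $\ell^\infty(\Z)$. So $K_j+\theta$ is invertible for large $\theta$. By Step 2 and the method of continuity, $K_j$ is invertible and $\|K_j^{-1}\|\le C$. Each row of $K$ has finitely many nonzero entries and agrees with that of $K_j$ for large $j$. A pointwise limit of a subsequence of $K_j^{-1}h$ therefore solves $Kz=h$.
\end{proof}

\subsection{Proof of Proposition \ref{propchain}}
Let $\eta=\eta_0$ be small, to be fixed below, let $T$ be large, and put $q=\int\vs$.

We build the partition starting from $0$, in both directions. Given an endpoint $a$, we choose the next interval so that $m_k$ belongs to $\mathcal M$ and lies between $\vs(a)d(a)$ and $(1+\eta)\vs(a)d(a)$. Then \eqref{mesh} holds. The intervals cover $\R$ since $d$ is locally bounded below, and their lengths are at most $\eps$ for large $T$.

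Given $(g_k)$, set
$$\tau_k=T\bt+\frac12\sum_{l>k}g_l-\frac12\sum_{l\le k}g_l,\qquad v_k=\Phi^{-1}(\tau_k/T).$$
For large $T$ we have
\begin{equation}\label{vk}
|v_k-\bt|\le CAq/T,\qquad |\av v_{il}-v_k|\le CA(s_l-s_i)/T\quad\text{for }(i,l)\in\mathcal P_k.
\end{equation}
We look for $x_k=\int_0^{s_k}(v+z)\,ds$ such that
\begin{equation}\label{stress}
\sum_{(i,l)\in\mathcal P_k}m_im_l\Phi(x_l-x_i)=\sum_{(i,l)\in\mathcal P_k}c_{il}\Phi(\av{v+z}_{il})=\tau_k.
\end{equation}
Since $\tau_k-\tau_{k-1}=-g_k$, the difference of two consecutive equations \eqref{stress} is \eqref{ch1}.

Put
$$\mathcal R(z)_k=\vs_k^{-2}D\Phi(v_k)^{-1}\Bigl(\sum_{(i,l)\in\mathcal P_k}c_{il}\Phi(\av{v+z}_{il})-\tau_k\Bigr)-(Kz)_k.$$
Then \eqref{stress} reads $z=-K^{-1}\mathcal R(z)$, where $K$ acts componentwise. By \eqref{shell}, \eqref{tension} and \eqref{vk},
$$\|\mathcal R(0)\|_\infty\le o(1)+CA/T,$$
with $o(1)$ as in \eqref{tension}. By \eqref{shell} we also have
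$$\sum_{(i,l)\in\mathcal P_k}c_{il}\,w([s_i,s_l])^{-4/3}\le C\vs_k^2\sum_{j\ge1}j^{-4/3}\le C\vs_k^2.$$
Hence, for $r_0$ small and $\|z\|_*,\|z'\|_*\le r_0$,
$$\|\mathcal R(z)-\mathcal R(z')\|_\infty\le C(r_0+A/T)\|z-z'\|_*.$$
We fix a small absolute $r_0$, then $\eta_0$, and then take $T$ large. By Lemma \ref{lemlin} and the contraction principle, \eqref{stress} has a unique solution with $\|z\|_*\le r_0$. This ball is compact for pointwise convergence, and the sums in \eqref{stress} are finite. Uniqueness therefore implies that $z$, hence $(x_k)$, depends continuously on $(g_k)$.

The first inequality in \eqref{ch2} holds because $r_0$ is small. Next, if $J$ is contained in an interval $J'$ of length $\ell$, then
$$\Bigl|\int_Jz\Bigr|\le|J|\,w(J)^{-2/3}\le C\ell\sup_{J'}\Lambda^{-2/3}\le CT^{-2/3}\int_{J'}\vs.$$
Thus $|\int_0^sz|\le CqT^{-2/3}$ for all $s$. With \eqref{vk}, this gives the second inequality in \eqref{ch2} for large $T$.

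Finally, assume $e_3\cdot\sum g_k\le-1/A$. Choose $S$, independent of $T$, such that $A\int_{|s|>S-1}\vs\le1/(2A)$. Then $e_3\cdot\tau_k\ge0$ if $s_k\ge S$, and $e_3\cdot\tau_k\le0$ if $s_k\le-S$. The same is true of $v_k$, which is a positive multiple of $\tau_k$. Consequently,
$$e_3\cdot x_k\ge-CAq(S+1)/T-CqT^{-2/3},$$
and \eqref{ch3} follows for large $T$. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec5}

The solution will be a sum of small bubbles, which act as mutually attracting charges and are repelled by the boundary. We place them on a sequence of chains that escape to infinity. Each chain is pulled down by the next one, which passes just below it. This pull exceeds all the upward forces on the chain, so that its two ends turn away from the boundary.

\subsection{Notation and preliminaries}
We extend $f$ by $0$ for $s<0$ and set $F(s)=\int_0^sf$. By \eqref{per}, $|f^{(i)}(s)|\le C|s|^{p-i}$ for $i=0,1,2$. In this section $C$ denotes constants depending only on $f$. Let $\Gamma(x)=1/(4\pi|x|)$, let $G$ be the Dirichlet Green operator of $\R^3_+$, and let $\alpha=2/(p-1)$.

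If $U$ is a nondegenerate ground state of charge $m$ and $\lambda^\alpha\in\kappa^\Z$, then $\lambda^{-\alpha}U(\cdot/\lambda)$ is a nondegenerate ground state of charge $\lambda^{1-\alpha}m$. Define $\eta_1$ by $(1+\eta_1)^3=1+\eta_0$. We can then select finitely many nondegenerate ground states such that the charges of their rescalings form an $\eta_0$-dense set $\mathcal M$.

Since $3<p<5$, we may fix $\sigma$ and $\nu\in(0,1/2)$ such that
\begin{equation}\label{sigma}
\max(3,p-1)<\sigma<\frac{p+3}2,\qquad \frac{2(p-\sigma)}{p-3}=1+2\nu.
\end{equation}
Let $X\subset C(\R^3)$ and $Y\subset L^\infty(\R^3)$ be the spaces with norms
$$\|\phi\|_X=\sup(1+|y|)|\phi(y)|,\qquad\|\rho\|_Y=\sup(1+|y|)^\sigma|\rho(y)|.$$
We have $\Gamma*\rho=\Gamma\int\rho+O(|y|^{2-\sigma}\|\rho\|_Y)$ at infinity. Hence convolution with $\Gamma$ is compact from $Y$ to $X$.

The next lemma describes one bubble in a given background $\beta$.

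\begin{lemma}\label{lemloc}
Let $U$ be a nondegenerate ground state. There exist $c_0,C_0>0$ with the following property. Let $R,L\ge1$ satisfy $\vartheta:=L^{2p}R^{\sigma-p}\le c_0$. To each $\beta\in C^1(\overline B_R)$ with $\|\beta\|_\infty\le L/R$ one can associate, in a continuous way, a function $\rho\in Y$ vanishing outside $B_R$ such that $V=\Gamma*\rho$ satisfies $\|V-U\|_X\le C_0\vartheta$ and
\begin{equation}\label{loc1}
|\rho-f(U)|+|f(V+\beta)-f(U)|\le C_0\vartheta(1+|y|)^{-\sigma}\quad\text{in }B_R.
\end{equation}
Moreover, $\rho=f(V+\beta)$ in $B_R$ whenever
\begin{equation}\label{loc2}
\int_{B_R}f(V+\beta)\nabla\beta-\int_{\partial B_R}F(V+\beta)\frac y{|y|}=0.
\end{equation}
\end{lemma}

\begin{proof}
The solutions in $X$ of $-\Delta\phi=f'(U)\phi$ are the linear combinations of the $\partial_iU$. To see this, expand $\phi$ in spherical harmonics. The radial part vanishes by nondegeneracy. The function $-U'>0$ spans the regular solutions of the equation of degree one. Sturm comparison with $-U'$ excludes the degrees $\ge2$.

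Let $Z=\chi\nabla U$, where $\chi\ge0$ is a nontrivial radial function in $C_0^\infty(B_1)$. The operator
$$(\phi,c)\mapsto\Bigl(\phi-\Gamma*(f'(U)\phi+c\cdot Z),\ \int\phi Z\Bigr)$$
on $X\times\R^3$ is Fredholm of index zero. If $(\phi,c)$ is in its kernel, then testing with $\nabla U$ gives $c=0$, and then $\phi=0$. So this operator is invertible.

We look for $V=U+\phi$ with $\int\phi Z=0$ and
$$V=\Gamma*\rho,\qquad\rho=1_{B_R}f(V+\beta)+c\cdot Z.$$
This means that $\phi-\Gamma*(f'(U)\phi+c\cdot Z)=\Gamma*E(\phi)$, where
$$E(\phi)=1_{B_R}f(U+\phi+\beta)-f(U)-f'(U)\phi.$$
If $\|\phi\|_X\le1$, then $U+|\phi|+|\beta|\le CL(1+|y|)^{-1}$ in $B_R$. Using $p-1<\sigma<p$, we obtain
$$\|E(0)\|_Y\le CL^pR^{\sigma-p},\qquad\|E'(\phi)\|_{X\to Y}\le CL^p\bigl(\|\phi\|_X+R^{\sigma-p}\bigr).$$
For small $c_0$, the contraction principle gives a solution with $\|\phi\|_X+|c|\le CL^pR^{\sigma-p}$. It depends continuously on $\beta$ and satisfies \eqref{loc1}.

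Since $\nabla\Gamma$ is odd, we have $\int\rho\nabla V=0$. By the divergence theorem, \eqref{loc2} means that $\int_{B_R}f(V+\beta)\nabla V=0$. It thus implies $\int(c\cdot Z)\nabla V=0$. The matrix $\int Z\otimes\nabla V$ is close to the invertible matrix $\int Z\otimes\nabla U$, hence $c=0$.
\end{proof}

\subsection{Construction of the solution}
Let $\delta>0$ be small. We stress that the constants $C$ do not depend on $\delta$.

\medskip
{\bf Step 1.} {\it Lines and densities.}
Set $\delta_0=\delta_1=\delta$ and $h_1=1$, and let
$$\delta_{j+1}=\delta_j^3,\qquad h_{j+1}=h_j-\delta_j,\qquad j\ge1.$$
Then $\delta_j\le C\delta2^{-j}$ and $h_j\ge7/8$. For $j\ge1$, let $\gamma_j(s)=o_j+s\bt_j$ be the line
$$\{x\in\R^3:\ x_2=2jx_1-j^2,\ x_3=h_j\},$$
where $\bt_j=(1,2j,0)/\sqrt{1+4j^2}$ and $o_j\perp\bt_j$. We have $|o_j|\ge j/3$. The horizontal projections of $\gamma_j$ and $\gamma_{j+1}$ cross at $(j+\frac12,j(j+1))$. Let $s_j^+$ and $s_{j+1}^-$ be the corresponding parameters, so that $\gamma_j(s_j^+)-\gamma_{j+1}(s_{j+1}^-)=\delta_je_3$.

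Let $\psi(s)=(1-|s|)_+$, and define $\kappa_j>0$ by
$$\kappa_j^2\iint\frac{\psi(s)\psi(s')\,ds\,ds'}{(1+|s\bt_j-s'\bt_{j+1}|^2)^{3/2}}=\varphi_j:=10^{-6}(1-2^{-j}).$$
The integral is at least $5^{-3/2}$, so $\kappa_j\le1/250$. Put
$$\vs_j(s)=\kappa_{j-1}\psi\Bigl(\frac{s-s_j^-}{\delta_{j-1}}\Bigr)+\kappa_j\psi\Bigl(\frac{s-s_j^+}{\delta_j}\Bigr)+\delta_{j+1}e^{-|s|},$$
the first term being omitted if $j=1$. Then $\vs_j\le1/100$, $\log\vs_j$ is Lipschitz, and $q_j=\int\vs_j$ satisfies
\begin{equation}\label{qj}
\sum_{i\ge j}q_i\le C\delta_{j-1}.
\end{equation}
Furthermore,
\begin{equation}\label{pull0}
\iint\vs_j(s)\vs_{j+1}(s')\,e_3\cdot\Phi\bigl(\gamma_j(s)-\gamma_{j+1}(s')\bigr)\,ds\,ds'=\varphi_j+O(\delta_j).
\end{equation}
Indeed, the two terms containing $\kappa_j$ contribute exactly $\varphi_j$. The first terms of $\vs_j$ and $\vs_{j+1}$ are carried by segments at distance at least $1$, and contribute $O(\delta_j)$. Every other product contains a factor of mass $O(\delta_j^3)$, while the kernel is at most $\delta_j^{-2}$.

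\medskip
{\bf Step 2.} {\it Admissible configurations.}
Let $\eps_j>0$. For each $j$, consider a partition of $\R$ into intervals $I_{j,k}$ of length at most $\eps_j$, with midpoints $s_{j,k}$, and let $m_{j,k}=\int_{I_{j,k}}\vs_j$. A family of points $(x_{j,k})$ is called {\it admissible} if, for each $j$, the points $x_{j,k}-o_j$ satisfy \eqref{ch2} and \eqref{ch3} with $\bt=\bt_j$ and $\eps=\eps_j$. The admissible families form a nonempty compact convex set. The downward pull of chain $j+1$ on chain $j$ is
$$\Pi_j=\sum_{k,l}m_{j,k}m_{j+1,l}\,e_3\cdot\Phi(x_{j,k}-x_{j+1,l}).$$

We claim that $\eps_j\le\delta_j/100$ can be chosen so that, for all such partitions and all admissible families,
\begin{equation}\label{sep}
|x_{i,k}-x_{j,l}|\ge\delta_i/2\quad\text{if }i<j,\qquad\qquad|\Pi_j-\varphi_j|\le C\delta_j.
\end{equation}
Let $\theta_j=|\bt_j\times\bt_{j+1}|$, a decreasing sequence, and require $\eps_j\le\theta_j/100$. For $i<j$ we have $|s\bt_i-s'\bt_j|\ge\theta_i\max(|s|,|s'|)$. By \eqref{ch2}, there is thus a number $S_{ij}$, depending only on the lines, such that $|x_{i,k}-x_{j,l}|\ge1$ whenever $|s_{j,l}|\ge S_{ij}$. Require also $\eps_j(1+S_{ij})\le\delta_i/4$ for all $i<j$. If $|s_{j,l}|\le S_{ij}$, then $x_{j,l}$ has height at most $h_i-3\delta_i/4$. On the other hand, $x_{i,k}$ has height at least $h_i-\delta_i/4$ by \eqref{ch3}. This proves the first inequality in \eqref{sep}.

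By that inequality, the terms of $\Pi_j$ with $|s_{j,k}|+|s_{j+1,l}|\ge S$ have a uniformly small sum when $S$ is large. The other terms form an approximate Riemann sum for \eqref{pull0}. So the second inequality holds if $\eps_j$ and $\eps_{j+1}$ are small enough. Each $\eps_j$ is subject to finitely many conditions, and the claim follows.

We now choose $\ell_j\in(0,1]$ with $\ell_j\|(\log\vs_j)'\|_\infty\le\eta_0$, and set
$$A_j=\delta^{-1}(\delta_j^{-2}+\ell_j^{-2}).$$
We fix the partitions given by Proposition \ref{propchain} for the data $\mathcal M,\bt_j,\vs_j,\ell_j,A_j,\eps_j$.

\medskip
{\bf Step 3.} {\it Potential estimates.}
From now on, the letters $a,b$ stand for pairs $(j,k)$. Consider an admissible family. By \eqref{ch2}, \eqref{sep} and $\vs_j\le1/100$,
$$|x_a-x_b|\ge25(m_a+m_b),\qquad a\ne b.$$
The balls $B_a=B(x_a,m_a)$ are therefore disjoint. They lie in $\{x_3>1/2\}$. By \eqref{ch2} and $|o_j|\ge j/3$, a given compact set can meet $B_a$ only for $a$ in a finite set independent of the family. Let $\Omega=\R^3_+\setminus\bigcup_aB_a$.

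For all $x\in\R^3$ and $r>0$, we have
\begin{equation}\label{growth}
\sum_{b:\ m_b\le|x-x_b|\le r}m_b\le C\min(r,\delta).
\end{equation}
Indeed, let $i$ be the first chain that contributes to this sum. The parameters of its contributing points lie in an interval of length $4r$, which contains all but two of the corresponding $I_{i,k}$. Hence its contribution is at most $Cr$. If a later chain contributes, then $\delta_i\le4r$ by \eqref{sep}, and all the later chains together have mass at most $Cr$ by \eqref{qj}. The total mass is at most $C\delta$.

Summing over dyadic shells, we deduce that, for $x\in\overline B_a$,
\begin{equation}\label{sums}
\sum_{b\ne a}\frac{m_b}{|x-x_b|}\le C\log\frac1{m_a},\qquad
\sum_{b\ne a}\frac{m_b}{|x-x_b|^2}\le\frac C{m_a},\qquad
\sum_{b\ne a}\frac{m_b}{|x-x_b|^{1-\nu}}\le C.
\end{equation}
The left-hand side of \eqref{growth}, as a function of $x$, has $L^1$ norm at most $C\delta r^3$. For $q\in\{p,4p\}$, interpolation therefore gives
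\begin{equation}\label{Lq}
\Bigl\|\sum_b\frac{m_b}{|\cdot-x_b|}\Bigr\|_{L^q(\Omega)}\le C\delta^{1/q}\sum_{r\in2^\Z}r^{3/q-1}\min(r,1)^{1-1/q}\le C\delta^{1/20}.
\end{equation}

\medskip
{\bf Step 4.} {\it The fixed point map.}
For each $a$, choose a ground state $U_a=\lambda_a^{-\alpha}U(\cdot/\lambda_a)$ of charge $m_a$, with $U$ in our finite list. Then $m_a$ is comparable to $\lambda_a^{1-\alpha}$, and $R_a:=m_a/\lambda_a$ is comparable to $\lambda_a^{-\alpha}$ and to $m_a^{-2/(p-3)}$.

Let $\mathcal K$ be the set of triples $((x_a),(\rho_a),\rho_0)$ such that $(x_a)$ is admissible,
$$\|\rho_0\|_{L^1(\R^3_+)}+\|\rho_0\|_{L^4(\R^3_+)}\le\delta^{1/20},$$
and each $\rho_a$ vanishes outside $B(0,m_a)$ and satisfies
\begin{equation}\label{rhoa}
|\rho_a-f(U_a)|\le m_a^{1+\nu}\lambda_a^{-\alpha-2}(1+|x|/\lambda_a)^{-\sigma}\quad\text{in }B(0,m_a).
\end{equation}
We use the weak topology of $L^4$ for $\rho_0$ and for each $\rho_a$. Then $\mathcal K$ is convex, compact and metrizable in the product topology.

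Given an element of $\mathcal K$, set
$$u=G\Bigl[\rho_0+\sum_b\rho_b(\cdot-x_b)\Bigr],\qquad\beta_a=u-(\Gamma*\rho_a)(\cdot-x_a)\ \text{ on }\overline B_a.$$
By \eqref{rhoa} and $R_b^{3-p}\le Cm_b^2$, the function $\rho_b$ differs by $O(m_b^{2+\nu})$ in $L^1$ from a radial function of integral $4\pi m_b$ supported in $\overline B(0,m_b)$. For $x\in\overline B_a$ and $b\ne a$, we have $m_b^{2+\nu}|x-x_b|^{-2}\le m_b|x-x_b|^{\nu-1}$. The contributions to $\beta_a$ of $\rho_0$ and of the reflected sources are bounded in $C^1(\overline B_a)$. Hence Newton's theorem and \eqref{sums} give
\begin{equation}\label{beta}
\Bigl\|\beta_a-\sum_{b\ne a}\frac{m_b}{|\cdot-x_b|}\Bigr\|_{C^1(\overline B_a)}\le C,\qquad\|\beta_a\|_\infty\le C\log\frac1{m_a}.
\end{equation}

We apply Lemma \ref{lemloc} with $R=R_a$, $L=C\log(1/m_a)$ and $\beta(y)=\lambda_a^\alpha\beta_a(x_a+\lambda_ay)$. By \eqref{sigma}, we have $\vartheta\le Cm_a^{1+2\nu}\log^{2p}(1/m_a)$. Since $m_a\le C\delta$, it follows that $\vartheta\le c_0$ and $C_0\vartheta\le m_a^{1+\nu}$ for small $\delta$. Scaling back, we obtain a function $\rho_a'$ which satisfies \eqref{rhoa}.

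Next we set $\rho_0'=1_\Omega f(u)$. In $\Omega$ we have $|u|\le\Gamma*|\rho_0|+C\sum_bm_b/|\cdot-x_b|$. By \eqref{Lq}, Young's inequality and $p>3$,
$$\|\rho_0'\|_{L^1}+\|\rho_0'\|_{L^4}\le C\delta^{p/20}\le\delta^{1/20}.$$

It remains to define the new positions. Let $u_a=(\Gamma*\rho_a')(\cdot-x_a)+\beta_a$ and
$$4\pi\mathcal F_a=\int_{B_a}f(u_a)\nabla\beta_a-\int_{\partial B_a}F(u_a)\frac{x-x_a}{m_a}.$$
The boundary integral is $O(m_a^2\log^6(1/m_a))$. By \eqref{loc1}, $f(u_a)$ differs by $O(m_a^{2+\nu})$ in $L^1(B_a)$ from a positive function of integral $4\pi m_a$ which is radial about $x_a$. Using the mean value property, \eqref{sums} and \eqref{beta}, we get
\begin{equation}\label{force}
\mathcal F_a=\sum_{b\ne a}m_am_b\Phi(x_b-x_a)+O(m_a).
\end{equation}
Define
$$g_{j,k}=\mathcal F_{j,k}-\sum_{l:\ 0<|s_{j,l}-s_{j,k}|\le\ell_j}m_{j,k}m_{j,l}\Phi(x_{j,l}-x_{j,k}).$$
By \eqref{ch2}, \eqref{sep} and \eqref{force},
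$$|g_{j,k}|\le C(\delta_j^{-2}+\ell_j^{-2})m_{j,k}\le A_jm_{j,k}.$$

We now sum over $k$. The interactions within chain $j$ are absolutely summable and cancel in pairs. By \eqref{qj} and \eqref{sep}, the chains $i\le j-2$ (present only if $j\ge3$) contribute $O(\delta_{j-1}\delta_{j-2}^{-2})=O(\delta_{j-2})$. The chains $i\ge j+2$ contribute $O(\delta_{j+1}\delta_j^{-2})=O(\delta_j)$. The errors in \eqref{force} add up to $O(\delta_{j-1})$. With $\Pi_0=\varphi_0=0$, we thus obtain, for small $\delta$,
$$e_3\cdot\sum_kg_{j,k}=\Pi_{j-1}-\Pi_j+O(\delta2^{-j})\le-(10^{-6}-C\delta)2^{-j}\le-1/A_j.$$
Proposition \ref{propchain}, applied to $(g_{j,k})_k$ and followed by translation by $o_j$, therefore yields an admissible family $(x_{j,k}')$.

\medskip
{\bf Step 5.} {\it Conclusion.}
We have defined a map $((x_a),(\rho_a),\rho_0)\mapsto((x_a'),(\rho_a'),\rho_0')$ from $\mathcal K$ to itself. Let us check that it is continuous. Along a convergent sequence in $\mathcal K$, the total source is bounded in $L^1$ and converges weakly in $L^4_{loc}$. Hence $u$ converges in $C^1_{loc}(\overline{\R^3_+})$, and each $\beta_a(x_a+\cdot)$ converges in $C^1$. It follows that $\rho_a'$, $g_a$ and $x_a'$ converge. Finally, $\rho_0'$ converges almost everywhere and is bounded in $L^4$, so it converges weakly.

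By the Schauder-Tychonoff theorem, the map has a fixed point. At that point, \eqref{ch1} says that $\mathcal F_a=0$ for all $a$, and we have $u_a=u$ in $B_a$. Lemma \ref{lemloc} then gives $\rho_a(\cdot-x_a)=f(u)$ in $B_a$. Since $\rho_0=1_\Omega f(u)$, we conclude that
$$u=G[f(u)].$$
By elliptic regularity, $u\in C^2(\overline{\R^3_+})$ and $u$ solves \eqref{P}. As $f(u)$ is nonnegative and nontrivial, $u$ is positive. Lastly, \eqref{per} implies $s^p\le Cf(s)$ for $s\ge0$, so that $\int u^p\le C(\delta+\delta^{1/20})$. \qed

\section{Proof of Proposition \ref{propGS}}\label{sec6}

\subsection{Notation and preliminaries}
Let $f$ be smooth and positive on $(0,\infty)$, with $f(s)+s|f'(s)|=O(s^q)$ at $0$ for some $q>3$. Set $a(t)=e^{-3t}f(e^t)$. For a positive decreasing radial solution $U(r)$, we regard
$$\chi=\log(-r^2U'),\qquad\zeta=1+rU'/U$$
as functions of the {\it level} $t=\log U$. The equation becomes
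\begin{equation}\label{S}
\frac{d\chi}{dt}=-\frac{a(t)e^{2\chi}}{(1-\zeta)^4},\qquad\frac{d\zeta}{dt}=-\zeta+\frac{a(t)e^{2\chi}}{(1-\zeta)^3}.
\end{equation}
Suppose that $|\zeta(t_1)|\le1/4$ and that $\epsilon:=e^{2\chi(t_1)}\int_{t_1}^{t_2}a$ is small. Variation of constants and the contraction principle show that the solution exists on $[t_1,t_2]$ and satisfies
\begin{equation}\label{transport}
\chi(t)=\chi(t_1)+O(\epsilon),\qquad\zeta(t)=e^{t_1-t}\zeta(t_1)+O(\epsilon).
\end{equation}
The solution is analytic in the initial data, and the errors are $O(\epsilon)$ in $C^1$ with respect to these data. We may take $t_2=\infty$, and also $t_1=-\infty$ with $\zeta(t_1)=0$.

In particular, for each $\mu\in\R$ there is a unique solution with $(\chi,\zeta)(-\infty)=(\mu,0)$. It corresponds to $U\sim e^\mu/r$ as $r\to\infty$. The values of these solutions at a given level form the {\it outer curve}. The values of the solutions that are regular at $r=0$, parametrized by $U(0)$, form the {\it inner curve}.

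Ground states correspond to intersections of the two curves. The tangent vectors correspond to the radial solutions of the linearized equation which decay at infinity and which are regular at $0$, respectively. Hence a ground state is nondegenerate exactly when the intersection is transversal.

Throughout this section we write $\gamma_\eps(t)=1+\eps\cos\omega t$.

\begin{lemma}\label{lemMel}
Let $\omega>0$. For all small $\eps>0$, the function $f_\eps(s)=s^5\gamma_\eps(\log s)$ has a nondegenerate ground state $U_\eps$. Its charge $e^{\mu_\eps}$ and its height $U_\eps(0)=e^{T_\eps}$ satisfy
$$\mu_\eps+T_\eps\to\mu_*:=\log\sqrt3\quad\text{as }\eps\to0.$$
\end{lemma}

\begin{proof}
For $\eps=0$, both curves are traced by the functions $W_b=b(1+b^4r^2/3)^{-1/2}$, which have height $b$ and charge $\sqrt3/b$. Let
$$M(b)=\int_0^\infty\operatorname{Re}\frac{W_b^{6+i\omega}}{6+i\omega}\,r^2dr=\operatorname{Re}(c_\omega b^{i\omega}),\qquad c_\omega=\frac{3^{3/2}}{2(6+i\omega)}\,\mathrm B\Bigl(\frac32,\frac{3+i\omega}2\Bigr),$$
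where $\mathrm B$ is the Beta function. Since $c_\omega\ne0$, the function $M'$ has a simple zero $b_0$. Fix a level below $\log b_0$.

The function $P=r^3U'^2+r^2UU'+\frac13r^3U^6$ vanishes on the unperturbed curve. Its differential does not vanish there, as is seen from
$$P=rU^2\bigl(\zeta^2-\zeta+r^2U^4/3\bigr).$$
We can thus use local coordinates $(b,P)$ near the point given by $W_{b_0}$. Along solutions for $f_\eps$,
$$P'=-\eps r^2U^5\cos(\omega\log U)(U+2rU').$$
Moreover $P=0$ at $r=0$ for the inner solutions, $P=0$ at $r=\infty$ for the outer ones, and $W_b+2rW_b'=b\,\partial_bW_b$. The two curves are therefore graphs over $b$, and their difference is a smooth function of $(b,\eps)$ of the form $\eps bM'(b)+O(\eps^2)$. It has a simple zero near $b_0$, and the lemma follows.
\end{proof}

Rescaling $U_\eps$, we obtain for each $\tau\in\frac{2\pi}\omega\Z$ a nondegenerate ground state of $f_\eps$ with charge $e^{\mu_\eps-\tau}$ and height $e^{T_\eps+\tau}$.

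\subsection{The explicit example}
The function \eqref{explicit} is convex for small $\eps$, and it satisfies \eqref{per} with $\kappa=e^{2\pi/\omega}$. Its inner and outer curves depend continuously on $p$ in $C^1$. Hence the transversal intersection of Lemma \ref{lemMel} persists for $p$ close to $5$. The rescaled ground states have charges in geometric progression, with ratio $\kappa^{(p-3)/2}\le e^{2\pi/\omega}$. These form an $\eta$-dense set if $e^{2\pi/\omega}\le1+\eta$.

\subsection{The general case}
We let the local exponent of $f$ alternate between $5$ and $2$ on long intervals of levels. Put $\vartheta=\frac14\log(1+\eta)$.

\medskip
{\bf Step 1.} {\it The nonlinearity.}
Fix a smooth nonincreasing function $\pi_\infty$ with $|\pi_\infty'|\le1$, such that $\pi_\infty=5$ on $(-\infty,0]$, $\pi_\infty<5$ on $(0,\infty)$ and $\pi_\infty=2$ on $[4,\infty)$. For large $L\in\frac{2\pi}\omega\mathbb N$, let $\pi_L$ be the $L$-periodic function given by
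$$\pi_L(t)=\pi_\infty(t)\ \text{ on }[0,S],\qquad\pi_L(t)=7-\pi_\infty(t-S)\ \text{ on }[S,L].$$
Here $S$ is chosen so that $\pi_L$ has mean $p$. Thus $S=\frac{5-p}3L+O(1)$. For $L\le\infty$, define
$$f_L(e^t)=\gamma_\eps(t)\exp\int_0^t\pi_L,\qquad a_L(t)=e^{-3t}f_L(e^t).$$
Since $\pi_L(\pi_L-1)+\pi_L'\ge1$, the function $f_L$ is convex if $\eps$ is small in terms of $\omega$. For finite $L$ it satisfies \eqref{per} with $\kappa=e^L$. Hence it belongs to $\mathcal C_p\cap C^2([0,\infty))$.

Let $t_L=\frac{5-p}2L$. Then $t_L-S\to\infty$ and $L-t_L\to\infty$ as $L\to\infty$. We have
\begin{equation}\label{aL}
a_L=a_\infty\ \text{ on }[S+4-L,S],\qquad a_L(t)=e^{2(t-t_L)}\gamma_\eps(t)\ \text{ on }[S+4,L].
\end{equation}
Using also $a_L(t+L)=e^{(p-3)L}a_L(t)$, we obtain, for $4\le t_1\le t_2\le L$,
\begin{equation}\label{inta}
\int_{-\infty}^{-t_1}a_L\le Ce^{-2t_1}+Ce^{-(p-3)L},\qquad\int_{t_1}^{t_2}a_L\le Ce^{-t_1}+Ce^{2(t_2-t_L)}.
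\end{equation}

By scaling, the set of logarithms of the charges of nondegenerate ground states of $f_L$ is periodic, with period $\frac{p-3}2L=L-t_L$. Thus it suffices to show that, for suitable $\omega,\eps$ and large $L$, this set meets every interval
\begin{equation}\label{J}
J\subset[\mu_*-(L-t_L)+\vartheta,\ \mu_*-\vartheta]\quad\text{with }|J|=\vartheta.
\end{equation}

\medskip
{\bf Step 2.} {\it Passage through the transition region.}
Consider $f=f_\infty$ with $\eps=0$, let $F$ be its primitive, and let $U\sim e^\mu/r$ at infinity, where $\mu<\mu_*$. We claim that $U$ extends to all $r>0$ and that $-r^2U'$ has a positive limit as $r\to0$.

The function $P=r^3U'^2+r^2UU'+2r^3F(U)$ vanishes at infinity. Since $s^{-5}f(s)$ is nonincreasing, we have $P'=r^2(6F(U)-Uf(U))\ge0$. Hence $P\le0$, which forces $U'<0$. Also $-r^2U'\le e^\mu$, so that $U$ exists for all $r>0$ and $U\le e^\mu/r$.

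As long as $U\le1$, it coincides with some $W_b$, and $b>1$ because $\mu<\mu_*$. Therefore $U$ exceeds $1$, and there $P'>0$. It follows that $-r^2UU'\ge-P\ge c>0$ for small $r$. If $-r^2U'$ tended to $0$, then $f(U)\le CU^2\le Cr^{-2}$ would give $-r^2U'\le Cr$ and $U\le C\log(1/r)$ near $0$, a contradiction. The claim is proved.

The corresponding solution of \eqref{S} is thus global, and it tends to a limit $(\Psi_0(\mu),0)$ as $t\to\infty$. Since $a_\infty\in L^1(\R)$, it follows from \eqref{transport} that $\Psi_0$ is analytic on $(-\infty,\mu_*)$, and that $\Psi_0(\mu)-\mu\to0$ and $\Psi_0'(\mu)\to1$ as $\mu\to-\infty$. In particular, $\Psi_0'$ has finitely many zeros in $H:=(-\infty,\mu_*-\vartheta]$. Hence there exists $c_3>0$ such that every interval $J\subset H$ of length $\vartheta$ contains an interval $J'$ of length $c_3$ on which $|\Psi_0'|\ge2c_3$.

We now fix $\omega>6\pi/c_3^2$. By \eqref{transport} and continuous dependence, for small $\eps$ the analogous map $\Psi_\eps$ is defined on $H$, and $\Psi_\eps-\Psi_0$ is small in $C^1(H)$. We fix $\eps>0$ so small that $f_L$ is convex, Lemma \ref{lemMel} applies, and
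\begin{equation}\label{choice}
|\Psi_\eps'|\ge c_3\ \text{ on each }J',\qquad|\mu_\eps+T_\eps-\mu_*|<\vartheta/4.
\end{equation}
Note that $\Psi_\eps$ is bounded above on $H$, and that $\Psi_\eps(\mu)-\mu\to0$ as $\mu\to-\infty$.

\medskip
{\bf Step 3.} {\it Matching.}
Let $J$ be as in \eqref{J}. The interval $\Psi_\eps(J')$ is longer than $6\pi/\omega$. So we can choose $\tau\in\frac{2\pi}\omega\Z$ such that
$$\psi:=\mu_\eps+t_L-\tau$$
lies in its middle third. Since $\psi\le C$, we have $\tau-S\to\infty$ as $L\to\infty$, uniformly in $J$. For large $L$ we also have $\psi\ge\mu_*-(L-t_L)+\vartheta/2$. By \eqref{choice}, this gives
\begin{equation}\label{top}
T_\eps+\tau\le L-\vartheta/4.
\end{equation}

By \eqref{aL}, on the levels $[S+4,L]$ the substitution
$$\tilde t=t-\tau,\qquad\tilde\chi=\chi-t_L+\tau$$
transforms system \eqref{S} for $f_L$ into system \eqref{S} for $f_\eps$. We compare the two problems at the level $\tilde t=T_\eps-1$. By \eqref{top}, their inner curves coincide in a fixed neighborhood of the point given by $U_\eps$.

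To compare the outer curves, let $\mu\in J'$ be such that $|\Psi_\eps(\mu)-\psi|\le c_4$, where $c_4<2\pi/\omega$ is a small fixed number. We follow the solution for $f_L$ starting from $(\mu,0)$ over the four intervals
$$(-\infty,-t_1],\qquad[-t_1,t_1],\qquad[t_1,\tau-t_1],\qquad[\tau-t_1,\tau+T_\eps-1],$$
where $t_1$ is large and $L$ is large in terms of $t_1$.

On the first interval, \eqref{transport} and \eqref{inta} apply. On the second, the equation is that of $f_\infty$. Hence $(\chi,\zeta)(t_1)$ is close to $(\Psi_\eps(\mu),0)$. On the third interval, \eqref{transport} applies with $\epsilon\le Ce^{-t_1}$, because of \eqref{inta}, $\psi\le C$ and $\psi+\tau-t_L=\mu_\eps$. On the fourth, the equation is that of $f_\eps$ in the new variables, and the initial data at $\tilde t=-t_1$ are close to $(\tilde\mu,0)$, where
$$\tilde\mu=\mu_\eps+\Psi_\eps(\mu)-\psi.$$
All these approximations hold in $C^1$ with respect to $\mu$, uniformly in $J$. By \eqref{choice}, they also hold in $C^1$ with respect to $\tilde\mu\in[\mu_\eps-c_4,\mu_\eps+c_4]$.

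Letting $L\to\infty$ and then $t_1\to\infty$, we conclude that this arc of the outer curve of $f_L$ converges in $C^1$, uniformly in $J$, to an arc of the outer curve of $f_\eps$. By Lemma \ref{lemMel}, the latter meets the inner curve transversally at $\tilde\mu=\mu_\eps$. Consequently, for large $L$ and for every $J$ as in \eqref{J}, the function $f_L$ has a nondegenerate ground state of charge $e^\mu$ with $\mu\in J$. This completes the proof. \qed

\end{document}
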